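\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\st}{\operatorname{st}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Optimal coupling rates]{Optimal coupling rates in Lie groups of polynomial growth and their applications to gradient estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

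\begin{abstract}
Banerjee, Gordina and Mariano bounded the coupling rate of two Brownian motions in the three-dimensional Heisenberg group. We determine the optimal coupling rate in every connected nilpotent Lie group, for every left-invariant sub-Riemannian structure, all starting points and all times. For starting points $x$ and $xg$ it is $\sup_{n\ge1}n^{-1}\exp(-t/|g^n|^2)$, up to constants, in front and in the exponent, which depend only on the dimension. In an arbitrary connected Lie group of polynomial growth the same formula holds when $g$ lies in the nilradical, and it holds for every $g$ after maximizing over nearby conjugates. Neither this maximum nor the growth assumption can be removed. We then derive directional gradient estimates for the heat semigroup and for harmonic functions.
\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

A coupling of two Markov processes with the same generator is a realization $(\mathbf X,\widetilde{\mathbf X})$ of both on one probability space. It is called \emph{successful} if the \emph{coupling time}
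\[
\tau=\inf\{t\ge0:\mathbf X_s=\widetilde{\mathbf X}_s\text{ for all }s\ge t\}
\]
is almost surely finite. The \emph{coupling rate} $\PP(\tau>t)$ is limited by Aldous' inequality
\begin{equation}\label{e.Aldous}
\PP(\tau>t)\ge d_{TV}\big(\mathcal L(\mathbf X_t),\mathcal L(\widetilde{\mathbf X}_t)\big),
\end{equation}
where $d_{TV}(\mu,\nu)=\sup_A|\mu(A)-\nu(A)|$. By a theorem of Sverchkov and Smirnov \cite{SS}, c\`adl\`ag Markov processes admit a \emph{maximal} coupling, for which \eqref{e.Aldous} is an equality for all $t$. That theorem gives no information on the size of either side. In this article we determine this size for sub-Riemannian Brownian motions in a large class of Lie groups.

We first describe earlier work. Successful co-adapted couplings in the Heisenberg group $\mathbb H^3$ and in free nilpotent groups of step two are due to Ben Arous, Cranston and Kendall \cite{BCK} and to Kendall \cite{Ke}. The main theorem of Banerjee, Gordina and Mariano \cite[Theorem 3.5]{BGM} gives a non-Markovian coupling in $\mathbb H^3$, started from $(\mathbf b,a)$ and $(\widetilde{\mathbf b},\widetilde a)$, with
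\begin{equation}\label{e.BGM}
\PP(\tau>t)\le C\left(\frac{|\mathbf b-\widetilde{\mathbf b}|}{\sqrt t}+\frac{|a-\widetilde a+b_1\widetilde b_2-b_2\widetilde b_1|}{t}\right).
\end{equation}
They also showed that the powers of $t$ are optimal. B\'en\'efice \cite{Be1,Be2} treated $SU(2)$, $SL(2,\R)$ and free Carnot groups of step two. Arnaudon, B\'en\'efice, Bonnefont and F\'eral \cite{ABBF} obtained explicit constants for the latter groups. Luo and Neel \cite{LN} constructed maximal couplings from two points on one vertical fiber in Heisenberg groups and in other model spaces with one-dimensional fibers.

Upper bounds on the total variation distance can also be read off from derivative estimates for heat kernels. For these we refer to \cite{VSC} in the nilpotent case and to \cite{Al92,DER} for groups of polynomial growth. They give powers of $t$, with constants depending on the group and on the metric.

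This leads to the question studied here: what is the optimal coupling rate in general, and which feature of the geometry determines it? The distance between the starting points does not suffice, as \eqref{e.BGM} shows. We find that one needs the distances of all \emph{powers} of the displacement $g=x^{-1}\widetilde x$. Let $|g|$ be the Carnot--Carath\'eodory distance from the identity to $g$, and put
\begin{equation}\label{e.Psi}
\Psi_t(g)=\sup_{n\ge1}\ \frac1n\exp\left(-\frac{t}{|g^n|^2}\right),\qquad \exp(-t/0):=0 .
\end{equation}
Our main result, Theorem \ref{t.main}, shows that in every connected nilpotent Lie group a maximal coupling satisfies
\begin{equation}\label{e.intro}
c\,\Psi_{Ct}(x^{-1}\widetilde x)\le\PP(\tau>t)\le C\,\Psi_{ct}(x^{-1}\widetilde x)\qquad\text{for all }x,\widetilde x\text{ and }t>0,
\end{equation}
where $c$ and $C$ depend only on the dimension. In $\mathbb H^3$ this is \eqref{e.BGM} with a matching lower bound. In a Carnot group of any step it gives the rate $1\wedge\sum_k|v_k|t^{-k/2}$, where $v_k$ is the component of $\log(x^{-1}\widetilde x)$ in the $k$th layer. In groups which are not simply connected it also describes each transition from polynomial to exponential decay.

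The theorem applies to every connected Lie group of polynomial growth. There \eqref{e.intro} holds whenever $x^{-1}\widetilde x$ lies in the nilradical. This leads to two-sided bounds for all pairs of points if the group is simply connected and solvable. For an arbitrary $g$ the two sides are comparable after maximizing over the conjugates $h^{-1}gh$ with $|h|\le\sqrt t$. The maximum cannot be dropped (Remark \ref{r.SE2}), and the theorem fails in every connected Lie group which is not of polynomial growth (Proposition \ref{p.converse}).

The upper bound rests on an identity from Gleason's work on Hilbert's fifth problem \cite{Gl}, and $\Psi_t$ is a smoothed form of the escape norm used by Breuillard, Green and Tao \cite{BGT}. We apply this identity to the spectral pieces of the heat kernel. To close the resulting inequality, we show that a conjugate of $g$ by an element of length $2r$ is a bounded product of conjugates of $g^{\pm1}$ by elements of length $r$.

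We also need a doubling constant which depends only on the dimension. Uniform doubling over left-invariant metrics was conjectured for compact groups, and proved for $SU(2)$, by Eldredge, Gordina and Saloff-Coste \cite{EGS1}; for nilpotent groups see \cite{BZ,EGS2}. The argument for conjugates gives this input as well, so we prove the two statements together.

Section \ref{s.prelim} fixes notation. Section \ref{s.geom} contains the geometric results, of which only Proposition \ref{p.balls} and Lemma \ref{l.nil} are used later. The coupling rates are found in Section \ref{s.coupling}, and the gradient estimates in Section \ref{s.grad}.

\section{Preliminaries}\label{s.prelim}

\subsection{Sub-Riemannian basics}
Let $G$ be a connected Lie group of dimension $d$, with identity $e$ and Lie algebra $\mathfrak g$. Its \emph{nilradical} $\NN$ is the largest connected nilpotent normal subgroup. A left-invariant sub-Riemannian structure is a subspace $\HH$ which generates $\mathfrak g$, together with an inner product on $\HH$. An orthonormal basis $(\XX_i)$ of $\HH$, viewed as left-invariant vector fields, defines the sub-Laplacian $\Delta_\HH=\sum_i\XX_i^2$ and the horizontal gradient $\nabla_\HH$.

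We write $|g|=d_{CC}(e,g)$ and $B_r=\{g:|g|\le r\}$, and $V(r)$ is the Haar measure of $B_r$. These balls are compact, symmetric and path-connected, and $B_rB_s=B_{r+s}$. We also set
\[
|g|_r=\sup_{h\in B_r}|h^{-1}gh|=\sup_{h\in B_r}d_{CC}(h,gh).
\]

Let $\mathbf X$ be the diffusion with generator $\Delta_\HH/2$ started at $e$. Brownian motion started at $x$ is $x\mathbf X$, and $P_tu(x)=\mathbb E u(x\mathbf X_t)$. The right side of \eqref{e.Aldous} equals $D_t(x^{-1}\widetilde x)$, where
\[
D_t(g)=d_{TV}\big(\mathcal L(\mathbf X_t),\mathcal L(g\mathbf X_t)\big).
\]
Left invariance and the triangle inequality give
\begin{equation}\label{e.subadd}
D_t(g^{-1})=D_t(g),\qquad D_t(gh)\le D_t(g)+D_t(h).
\end{equation}

\subsection{Groups of polynomial growth}
The group $G$ has \emph{polynomial growth} if $V(r)$ is bounded by a polynomial in $r$. By \cite{Gu,Je} this happens exactly when every $\ad_v$ has purely imaginary spectrum. Such groups are unimodular, and they include all nilpotent and all compact groups. Except in Proposition \ref{p.converse}, $G$ has polynomial growth and $c,C$ denote positive constants which depend only on $d$ and may change from line to line.

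\begin{lemma}\label{l.rep}
If $G$ is simply connected, it has a faithful representation, of dimension bounded in terms of $d$, by real block upper triangular matrices with orthogonal diagonal blocks.
\end{lemma}

\begin{proof}
Let $K$ be the largest compact normal subgroup of $G$. By \cite[Theorem 2]{Lo}, $G/K$ is a closed cocompact subgroup of $J\rtimes Q$, where $J$ is simply connected and nilpotent, and $Q$ is a compact group of automorphisms of $J$. The dimension of $J$ is at most its degree of growth. This equals the degree of growth of $G$, which is at most $d^2$ by \cite{Gu}.

The group $J\rtimes Q$ acts faithfully on the polynomials on $J$ of weighted degree at most $\dim J$, the weights being given by the lower central series. It preserves the filtration by degree, and $J$ acts trivially on the successive quotients. A $Q$-invariant inner product gives the required block form for $G/K$.

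The radical $R$ of $G$ is simply connected and solvable, so $K\cap R=\{e\}$. It remains to add a faithful orthogonal representation of $G/R$, which is one of the finitely many compact semisimple groups of dimension at most $d$.
\end{proof}

\subsection{Ultraproducts}
Fix a non-principal ultrafilter on $\mathbb N$ and write ${}^*Y$ for the ultrapower of a set $Y$. Ultraproducts of sets and of maps are called \emph{internal}. First-order statements transfer to internal objects. Let $\OO\subset{}^*\R$ be the ring of finite numbers, $\mathfrak o$ its ideal of infinitesimals, and $\st$ the standard part map. We write $\approx$ for infinitesimal closeness.

We use \emph{saturation}: if an internal set is covered by countably many internal sets, then finitely many of them suffice. In particular an internal subset of $\OO$ is bounded by a real number. Also, the supremum of an internal set of infinitesimals is infinitesimal.

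In an ultrapower, a \emph{path} is an ultraproduct of continuous paths, and path-connectedness refers to such paths. Generated subgroups and modules are formed with ordinary finite products and sums. In a compact manifold, the standard part of an internal path-connected set is compact and connected.

\section{Geometric results}\label{s.geom}

We begin in the unitary group $U(q)$, whose Lie algebra carries the Hilbert--Schmidt norm $\|\cdot\|$. Let $\mathfrak u_\OO$ be the set of matrices in ${}^*\mathfrak u(q)$ with finite entries. A \emph{Lie module} is a finitely generated $\OO$-submodule of $\mathfrak u_\OO$ which is closed under brackets. A subgroup of ${}^*U(q)$ is \emph{tame} if it is generated by an internal set $A$ and is covered by countably many left translates of $A$.

\begin{lemma}\label{l.noether}
Every Lie module has an $\OO$-basis which is linearly independent over ${}^*\R$. If $\Sigma\subset\mathfrak u_\OO$ and $S\subset{}^*U(q)$ are internal, then the smallest $\Ad S$-invariant Lie $\OO$-subalgebra containing $\Sigma$ is a Lie module.
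\end{lemma}

\begin{proof}
From an internal subset of $\OO^k$, choose a basis of its ${}^*\R$-span whose volume is at least half the supremum of such volumes. By Cramer's rule all elements of the subset have coordinates bounded by $2$. This proves the first assertion. It also shows that the $\OO$-spans of $\Sigma$ and of $\Ad S$ are finitely generated.

Now take finitely many vectors and matrices over $\OO$. Their entries generate a ring $R$, which is Noetherian by Hilbert's basis theorem. The images of the vectors under all words in the matrices span a submodule of $R^k$, which is therefore finitely generated. Hence so is their $\OO$-span. Apply this first to $\Sigma$ and $\Ad S$, obtaining generators $v_i$, and then to the vectors $v_i$ and the matrices $\ad_{v_i}$.
\end{proof}

A basis identifies a Lie module $M$ with $\OO^l$, where $l\le q^2$. Let $|\cdot|_M$ be the Euclidean norm in these coordinates, and let $\bar v$ be the class of $v$ in $M/\mathfrak oM=\R^l$. The structure constants are finite, and their standard parts define a Lie bracket $[\cdot,\cdot]_0$ on $\R^l$.

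Call the basis \emph{small} if $|[u,v]|_M\le\varepsilon|u|_M|v|_M$, where the real number $\varepsilon=\varepsilon(q)>0$ is small enough for the estimates below. For a small basis the Baker--Campbell--Hausdorff product $u*v$ converges on the ball of radius $10$, satisfies $e^{u*v}=e^ue^v$, and is $O(\varepsilon)$-close to $u+v$ in $C^1$.

The second part of the next lemma is a uniform version of Yamabe's theorem on arcwise connected subgroups \cite{Ya}. Steps 2 and 3 adapt Goto's proof \cite{Go} of that theorem.

\begin{lemma}\label{l.yamabe}
\textup{(a)} For every Lie module $M$, the group $\langle\exp M\rangle$ is tame.

\textup{(b)} There is a real $\delta=\delta(q)>0$ with the following property. Let $\Sigma\subset\{v\in\mathfrak u_\OO:\|v\|\le\delta\}$ be internal and path-connected, with $0\in\Sigma$, and let $M$ be the Lie module generated by $\Sigma$. Then $\exp M\subset\langle\exp\Sigma\rangle$.
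\end{lemma}

\begin{proof}
(a) Any basis becomes small after multiplication by a small real number. The symmetric set $A=\exp\{|v|_M\le1\}$ then generates $\langle\exp M\rangle$. We have $A^2\subset\exp\{|v|_M\le3\}\subset FA$, where $F$ is the exponential of a finite $\frac12$-net in the ball of radius $3$. Hence $A^{k+1}\subset F^kA$ for all $k$.

(b) \emph{Step} 1. We find a small basis for which $|v|_M\le1$ on $\Sigma$. In any basis, $\bar\Sigma$ is a bounded set which generates the Lie algebra $(\R^l,[\cdot,\cdot]_0)$. A product of $k$ operators $\ad_v$, $v\in\Sigma$, has spectral radius at most $(2\delta)^k$. Taking standard parts of characteristic polynomials, we get the same bound for products of the operators $\ad_{\bar v}$ on $\R^l$.

For a bounded set of matrices, the largest norm and the largest spectral radius of a product of length $k$ have the same upper exponential growth rate \cite{BW}. So these products have norm $O((3\delta)^k)$. By the Jacobi identity, a Lie monomial $w$ of length $k+1$ in elements of $\bar\Sigma$ is a signed sum of at most $2^k$ right-normed ones. The vectors $\pm(6\delta)^{-k}w$ therefore form a bounded spanning set. Its closed convex hull $\Omega$ satisfies $\bar\Sigma\subset\Omega$ and $[\Omega,\Omega]_0\subset6\delta\,\Omega$.

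By John's theorem there is a Euclidean norm lying between $1/(2q)$ times and $1/2$ times the gauge of $\Omega$. An orthonormal basis for it is as required if $\delta=\varepsilon/(24q^2)$.

\emph{Step} 2. Call a path $c$ in $M$ \emph{admissible} if $c(0)=0$ and $e^{c(s)}\in\langle\exp\Sigma\rangle$ for all $s$. Admissibility is preserved by integer multiples, by $*$-products, and by continuous changes of parameter fixing $0$. Let $\mathfrak b$ be the set of $v\in\R^l$ such that, for every real $\eta>0$, some admissible path satisfies $|c(s)-sv|_M\le\eta$ for $0\le s\le1$.

The set $\mathfrak b$ is closed under real multiples. Let $v,w\in\mathfrak b$, and let $c,c'$ be admissible and within $k^{-3}$ of $sv/k$ and $sw/k$. Then $k(c*c')$ is within $O(1/k)$ of $s(v+w)$, and $k^2\big(c*c'*(-c)*(-c')\big)$ is within $O(1/k)$ of $s^2[v,w]_0$. Thus $\mathfrak b$ is a Lie subalgebra.

\emph{Step} 3. We show that $\bar\Sigma\subset\mathfrak b$. Let $v_1,\dots,v_p$ be an orthonormal basis of $\mathfrak b$. The map
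\[
(s,y)\mapsto s_1v_1*\dots*s_pv_p*y,\qquad s\in{}^*\R^p,\quad y\in{}^*\mathfrak b^\perp,
\]
is $C^1$-close to the identity on the ball of radius $3$. So a path $c$ in $\Sigma$ starting at $0$ has continuous coordinates $(s(t),y(t))$ of norm at most $2$.

For any real $\eta>0$ there are admissible paths $c_j$, defined for $|s|\le2$, with $|c_j(s)-sv_j|_M\le\eta$. The path
\[
t\mapsto(-c_p(s_p(t)))*\dots*(-c_1(s_1(t)))*c(t)
\]
is admissible and is within $O(\eta)$ of $y(t)$.

Suppose that $y(t)$ is not always infinitesimal. For a large integer $k$, make the error at most $k^{-2}$ and stop when $|y|_M$ first equals $1/k$. We obtain an admissible path $\beta_k$ with $|\beta_k|_M\le2/k$. Let $u_k$ be its endpoint. Along a subsequence, $k\bar u_k$ converges to a unit vector $u\in\mathfrak b^\perp$. The concatenations of the paths $(ju_k)*\beta_k$, $0\le j<k$, are admissible and approximate $s\mapsto su$. So $u\in\mathfrak b$, a contradiction. Hence $y(t)\approx0$, and $\overline{c(t)}$ is a $*$-product of elements of the subalgebra $\mathfrak b$. This proves $\bar\Sigma\subset\mathfrak b$.

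It follows that $\mathfrak b=\R^l$. For small $\eta$, the map $s\mapsto c_1(s_1)*\dots*c_l(s_l)$ moves the points of the ball of radius $2$ by at most $1$. By Brouwer's theorem its image contains the unit ball. So $\langle\exp\Sigma\rangle$ contains $\exp\{|v|_M\le1\}$, and therefore $\exp M$.
\end{proof}

\begin{lemma}\label{l.tame}
Let $S,E\subset{}^*U(q)$ be internal, symmetric and path-connected sets containing $e$, and let $\Gamma=\langle S\rangle$. Then the group $\Lambda$ generated by the sets $hEh^{-1}$, $h\in\Gamma$, is tame.
\end{lemma}

\begin{proof}
Replacing $S$ by $S\cup E$ does not change $\Lambda$, so we may assume that $\Lambda$ is a normal subgroup of $\Gamma$. The closure $H$ of $\st\Lambda$ is a compact connected Lie group. We argue by induction on $\dim H$.

\emph{Case} 1: $H$ \emph{is semisimple or trivial.} Let
\[
\mathfrak l=\{v\in\mathfrak u_\OO:\exp(\OO v)\subset\Lambda\}.
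\]
Lemma \ref{l.yamabe}(b), applied to unions of two short segments, shows that $\mathfrak l$ is a Lie $\OO$-algebra. It is $\Ad\Gamma$-invariant. Thus $\mathfrak s=\st\mathfrak l$ is an ideal in the Lie algebra of $H$, and so it is semisimple or zero. Let $M_0\subset\mathfrak l$ be the Lie module generated by lifts of a basis of $\mathfrak s$. The surjection $M_0/\mathfrak oM_0\to\mathfrak s$ induced by $\st$ splits, by Levi's theorem.

We use the stability of semisimple subalgebras \cite{PR,Ri}: if $\mathfrak s$ is a semisimple subalgebra of $(\R^l,\mu)$ and $\mu_k\to\mu$ are Lie brackets, then for large $k$ there are homomorphisms $\mathfrak s\to(\R^l,\mu_k)$ converging to the inclusion. This gives an internal homomorphism $\iota:{}^*\mathfrak s\to{}^*\mathfrak u(q)$ with $\iota(v)\in M_0$ and $\st\iota(v)=v$ for $v\in\mathfrak s$.

Let $\mathfrak k$ be the image of $\iota$. Then $K=\exp\mathfrak k$ is an internal compact semisimple group. The simply connected group with Lie algebra $\mathfrak s$ is the exponential of a bounded set, so $K\subset\exp M_0\subset\Lambda$. There are only finitely many conjugacy classes of connected semisimple subgroups of $U(q)$. Hence, for some real $\delta_1\in(0,\delta]$, the map $(k,v)\mapsto ke^v$ is a homeomorphism from $K\times\{v\in\mathfrak k^\perp:\|v\|\le\delta_1\}$ onto the closed $\delta_1$-neighborhood of $K$.

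Take a path in $E$ starting at $e$, stop it if it reaches distance $\delta_1$ from $K$, and write it as $k(t)e^{v(t)}$. Since $e^{v(t)}\in\Lambda$, Lemma \ref{l.yamabe}(b) gives $v(t)\in\mathfrak l$. Then $\st v(t)$ lies in $\mathfrak s$ and is orthogonal to $\mathfrak s$, so it vanishes. In particular the path is never stopped.

Consequently $E\subset K\exp\Sigma$ for an internal set $\Sigma\subset\mathfrak l$. Let $M\subset\mathfrak l$ be the smallest $\Ad S$-invariant Lie module containing $M_0$ and $\Sigma$, which exists by Lemma \ref{l.noether}. The subgroup $\langle\exp M\rangle$ of $\Lambda$ contains $E$ and is normal in $\Gamma$. So it equals $\Lambda$, and Lemma \ref{l.yamabe}(a) applies.

\emph{Case} 2: $H$ \emph{has a nontrivial character} $\chi:H\to\R/\mathbb Z$. The connected group $\st\Gamma$ normalizes $H$, so it fixes $\chi$. Extend $\chi$ continuously to a neighborhood of $H$. Then
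\begin{equation}\label{e.chi}
\chi(gg')\approx\chi(g)+\chi(g'),\qquad\chi(hgh^{-1})\approx\chi(g)\qquad(g,g'\in\Lambda,\ h\in\Gamma).
\end{equation}
For a path $\gamma$ in $\Lambda$, let $w(\gamma)\in{}^*\R$ be the increment of a continuous lift of $\chi\circ\gamma$. By \eqref{e.chi} and continuity, $w(\gamma\gamma')\approx w(\gamma)+w(\gamma')$ for pointwise products.

Put $Q=\big(\bigcup_{h\in S}hEh^{-1}\big)^{28}$. Let $\sigma(g)$ be the infimum of $\max_t|\chi(\beta(t))|$ over paths $\beta$ in $Q$ from $e$ to a point $u^{-1}gu$ with $u\in Q$, and let $\sigma(g)=1$ if there is no such path. Here $|\chi|$ is the distance to $0$ in $\R/\mathbb Z$. The function $\sigma$ is internal. By moving $h$ to $e$ within $S$ we see that
\begin{equation}\label{e.comm}
\sigma(hgh^{-1}g^{-1})\approx0\qquad(h\in S,\ g\in E).
\end{equation}

We claim that $\sigma(g)\approx0$ whenever $g=\gamma(1)$ for a path $\gamma$ in $E^7$ with $\gamma(0)=e$ and $w(\gamma)\approx0$. Extend $\gamma$ by $\gamma(1+s)=g\gamma(s)$, and let $f$ be a lift of $\chi\circ\gamma$. Then $f(1+s)\approx f(s)$. Let $a$ minimize $f$ on $[0,1]$. On $[a,a+1]$, the function $f$ is infinitesimally close to a piecewise linear function without constant pieces, which has its minimum at both endpoints and its maximum at some point $a'$. The mountain climbing theorem \cite{Wh} says that, for such a function, $(a',a')$ and $(a,a+1)$ are joined by a path $(s_1(t),s_2(t))$ along which the function takes equal values at $s_1$ and $s_2$. Now $\gamma(s_1)^{-1}\gamma(s_2)$ is a path in $E^{28}$ from $e$ to $\gamma(a)^{-1}g\gamma(a)$, along which $\chi\approx0$. This proves the claim.

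The values of $w$ on paths in $E$ starting at $e$ form an internal interval $W\ni0$, and $w(\gamma^{-1})\approx-w(\gamma)$. If $W$ is bounded in ${}^*\R$, choose such a path $\gamma_0$ with $|w(\gamma_0)|\ge\frac12\sup_{y\in W}|y|$. Otherwise $W={}^*\R$, and we take $\gamma_0$ constant. Let $b=\gamma_0(1)$. In both cases each element of $W+W$ is infinitesimally close to a point of $jw(\gamma_0)+W$ for some integer $|j|\le4$. By the claim, for all $g_1,g_2\in E$ there are $g_3\in E$ and $|j|\le4$ such that
\begin{equation}\label{e.prod}
\sigma(b^{-j}g_1g_2g_3^{-1})\approx0 .
\end{equation}

Since $\sigma$ is internal, there is one infinitesimal $\eta>0$ such that \eqref{e.comm} and \eqref{e.prod} hold with $<\eta$ in place of $\approx0$. Let $E'$ consist of the path component of $e$ in $\{g\in Q:|\chi(g)|\le\eta\}$, together with the inverses of its elements. Let $\Lambda'\subset\Lambda$ be the normal closure of $E'$ in $\Gamma$. By \eqref{e.chi} we have $\st\Lambda'\subset\ker\chi$. By induction $\Lambda'$ is tame, say with the set $A'\ni e$.

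By \eqref{e.comm}, the image of $E$ in $\Gamma/\Lambda'$ is central, so $\Lambda=\Lambda'\langle E\rangle$. By \eqref{e.prod}, $E^2\subset\bigcup_jb^j\Lambda'E$. Therefore $\Lambda=\bigcup_{j\in\mathbb Z}b^j\Lambda'E$, and $\Lambda$ is tame with the set $A'E$.
\end{proof}

We now return to a group $G$ of polynomial growth.

\begin{prop}\label{p.balls}
There is an integer $N=N(d)\ge2$ such that the following hold for all $r>0$.
\begin{itemize}
\item[(a)] The ball $B_{2r}$ is covered by $N$ left translates of $B_r$.
\item[(b)] For $g\in G$ and $h\in B_{2r}$, the conjugate $hgh^{-1}$ is a product of at most $N$ elements of the form $ug^{\pm1}u^{-1}$ with $u\in B_r$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step} 1. Let $S\ni e$ be a symmetric path-connected subset of $U(q)$, let $g\in U(q)$, and put $Z_j=\{e\}\cup\{ug^{\pm1}u^{-1}:u\in S^j\}$. Consider the property
\[
(\mathrm P_j)\qquad S^{j+1}\subset FS^j\ \text{ for some $F$ with $\#F\le j$},\qquad\text{and}\qquad Z_{j+1}\subset(Z_j)^j .
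\]
Multiplying on the right by $S$, and conjugating by $S$, we see that $(\mathrm P_j)$ implies $(\mathrm P_{j+1})$. We claim that some $(\mathrm P_j)$, with $j=j(q)$, holds for all $(S,g)$.

Otherwise choose for each $k$ a pair violating $(\mathrm P_k)$, and let $(S,g)$ be their ultraproduct. It violates $(\mathrm P_j)$ for every $j\in\mathbb N$. By Lemma \ref{l.tame} with $E=S$, the group $\Gamma=\langle S\rangle$ is tame. By saturation, its generating set lies in some $S^i$, and $S^{i+1}$ is covered by finitely many translates of $S^i$.

Next write $[h,g]=hgh^{-1}g^{-1}$ and apply Lemma \ref{l.tame} with $E=\{[h,g]^{\pm1}:h\in S\}$. The resulting group $\Lambda$ is generated by an internal subset of $\bigcup_i(Z_i)^i$. Hence $\Lambda\subset\langle Z_i\rangle$ for some $i$. The identity $[h_1h_2,g]=h_1[h_2,g]h_1^{-1}[h_1,g]$ shows that $[h,g]\in\Lambda$ for all $h\in\Gamma$. So $Z_{i+1}\subset\langle Z_i\rangle$, and by saturation $Z_{i+1}$ lies in a finite power of $Z_i$. Thus $(\mathrm P_j)$ holds for large $j$, a contradiction.

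Iterating from $j=j(q)$, we obtain (a) and (b) with $S^j$ and $S^{2j}$ in place of $B_r$ and $B_{2r}$, and with $N$ depending only on $q$.

\emph{Step} 2. Both assertions pass from the universal cover of $G$ to $G$. So we may regard $G$ as a group of $q\times q$ matrices as in Lemma \ref{l.rep}. Each $\XX_i$ has blocks $\XX_i^{ab}$, $a\le b$, which are skew-symmetric for $a=b$. For $\eta>0$, form $\XX_{i,\eta}$ from $\XX_i$ by placing $-\eta^{2(b-a)}(\XX_i^{ab})^{T}$ in position $(b,a)$ for all $a<b$. Conjugation by the block scalar matrix $\operatorname{diag}(\eta^{-a})$ makes every $\XX_{i,\eta}$ skew-symmetric.

Let $B_r^\eta$ be the set of endpoints of the solutions of
\[
\dot\gamma=\gamma\sum_iu_i\XX_{i,\eta},\qquad\gamma(0)=e,\qquad\int_0^1|u|\le r .
\]
This is a symmetric path-connected subset of a conjugate of $U(q)$, and $B_r^\eta=(B_{r/j}^\eta)^j$. By Step 1 these sets satisfy (a) and (b), and the translating elements in (a) may be taken in $B^\eta_{3r}$.

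As $\eta\to0$, the endpoint for a control $u$ converges to the corresponding endpoint in $G$. By Gronwall's lemma the convergence is uniform over controls bounded in $L^1$. So $B_r^\eta$ converges to the compact set $B_r$ in the Hausdorff distance. Approximate $g$ and $h$ by endpoints, and pass to convergent subsequences of the boundedly many translating and conjugating elements. This proves the proposition.
\end{proof}

\begin{lemma}\label{l.nil}
For every $\theta>0$ there is $\kappa=\kappa(d,\theta)\in(0,1]$ such that, if $g\in\NN$ and $|g|\le\kappa r$, then $|g|_r\le\theta r$.
\end{lemma}

\begin{proof}
Suppose not. After rescaling the metrics, we find groups $G_k$ and elements $g_k$ of their nilradicals with $|g_k|\to0$ and $|g_k|_1>\theta$. Let $Y$ be the ultralimit of the pointed spaces $(G_k,d_{CC},e)$. It is complete and geodesic. By Proposition \ref{p.balls}(a) it is proper and finite-dimensional.

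The sequences $(h_k)$ with $|h_k|$ bounded act transitively on $Y$ by isometries. Let $L$ be the closure of this group of isometries. The isometry group of a homogeneous, finite-dimensional, locally compact, connected and locally connected metric space is a Lie group (\cite{MZ}, as used in \cite{Gr}). Hence $L$ is a Lie group. As $Y$ is connected, the identity component $L^0$ is transitive.

The element $g\in L$ defined by $(g_k)$ is not the identity. It fixes the base point, so it lies in a compact subgroup of $L$. The $(d+1)$-fold iterate of $h\mapsto g_khg_k^{-1}h^{-1}$ is constant on $G_k$, because $g_k$ is in the nilradical. The same then holds for $g$ on $L$, and differentiation gives $(\Ad_g-1)^{d+1}=0$. A unipotent matrix in a compact group is trivial, so $g$ commutes with $L^0$. Since $g$ fixes one point of $Y$, it fixes all of them, a contradiction.
\end{proof}

\section{Coupling results}\label{s.coupling}

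We first collect the analytic tools. Let $p_t$ be the density of $\mathbf X_t$. It satisfies $p_t(h)=p_t(h^{-1})\le p_t(e)$. From now on $*$ denotes convolution on $G$. Put
\[
\partial_gf(h)=f(g^{-1}h)-f(h),\qquad\text{so that}\qquad D_t(g)=\tfrac12\|\partial_gp_t\|_1 .
\]
Proposition \ref{p.balls}(a) gives $V(2r)\le NV(r)$. In a group, doubling implies the Poincar\'e inequality on balls. Together they imply Gaussian bounds, with constants depending only on the doubling constant (see \cite{SC,St} and the discussion in \cite{EGS1}):
\begin{equation}\label{e.gauss}
p_t(h)+t\Big|\frac{d}{dt}p_t(h)\Big|\le\frac{C}{V(\sqrt t)}\,e^{-c|h|^2/t},\qquad p_t(e)\ge\frac{c}{V(\sqrt t)} .
\end{equation}
Let $\alpha=\log_2N$ and
\[
\|f\|_{(r)}=\int_G|f(h)|\,(1+|h|/r)^\alpha\,dh .
\]
This norm is submultiplicative under convolution. Let $\DD=\sqrt{-\Delta_\HH}$ on $L^2(G)$. For an even function $\varphi$, define the kernel $k_{\varphi,r}$ by $\varphi(r\DD)f=f*k_{\varphi,r}$. For example, $\varphi(\lambda)=e^{-\lambda^2/2}$ gives $p_{r^2}$.

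The next lemma is standard (compare \cite{Al94}). We include the proof to show that the constants depend only on $d$.

\begin{lemma}\label{l.kernel}
\textup{(a)} If $|g|\le r$, then $\|\partial_gp_{r^2}\|_{(r)}\le C|g|/r$.

\textup{(b)} There is an integer $b=b(d)$ such that $\|k_{\varphi,r}\|_{(r)}\le C\|\varphi\|_{C^b}$ for every smooth even $\varphi$ supported in $[-4,4]$.
\end{lemma}

\begin{proof}
(a) Let $t=r^2$. Caccioppoli's inequality and \eqref{e.gauss} give
\[
\int_{xB_r}|\nabla_\HH p_t|^2\le C\int_{xB_{2r}}\Big(\frac{p_t^2}{r^2}+p_t\Big|\frac{d}{dt}p_t\Big|\Big)\le\frac{C}{r^2V(r)}\,e^{-c|x|^2/r^2}.
\]
So the mean of $|\nabla_\HH p_t|$ over $xB_r$ is at most $Cr^{-1}V(r)^{-1}e^{-c|x|^2/r^2}$. Integrating in $x$ gives $\|\nabla_\HH p_t\|_{(r)}\le C/r$. If $\gamma$ is a unit speed geodesic from $e$ to $g$, then
\[
|\partial_gp_t(h)|=|p_t(h^{-1}g)-p_t(h^{-1})|\le\int_0^{|g|}|\nabla_\HH p_t|(h^{-1}\gamma(s))\,ds,
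\]
and (a) follows by integration in $h$.

(b) With $\psi(\lambda)=\varphi(\lambda)e^{\lambda^2/2}$ we have
\[
k_{\varphi,r}=\frac1{2\pi}\int_\R\widehat\psi(s)\cos(sr\DD)\,p_{r^2}\,ds,\qquad|\widehat\psi(s)|\le C_b\|\varphi\|_{C^b}(1+|s|)^{-b}.
\]
The restriction $q_j$ of $p_{r^2}$ to $\{jr\le|h|<(j+1)r\}$ has $\|q_j\|_2\le CV(r)^{-1/2}e^{-cj^2}$. The operator $\cos(sr\DD)$ is a contraction on $L^2$, and it enlarges supports by at most $|s|r$ (finite propagation speed, see \cite{Si}). The Cauchy--Schwarz inequality and doubling give
\[
\|\cos(sr\DD)q_j\|_{(r)}\le C(1+j+|s|)^{3\alpha/2}e^{-cj^2}.
\]
Sum over $j$, and take $b>3\alpha/2+1$.
\end{proof}

The following lemma is the main step. If the first $m$ powers of $g$ move the ball $B_r$ only slightly, then a kernel with frequencies of order at most $1/r$ is moved by $g$ only by $O(1/m)$.

\begin{lemma}\label{l.gleason}
There is $\theta=\theta(d)\in(0,1)$ with the following property. Let $f=k_{\varphi,r}$, where $\varphi$ is smooth, even and supported in $[-2,2]$. Let $g\in G$ and $m\ge1$ satisfy $|g^n|_r\le\theta r$ for $0\le n<m$. Then for every integer $j\ge0$
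\[
\sup_{|h|\le2^jr}\|\partial_{h^{-1}gh}f\|_1\le\frac{4N^j}{m}\,\|f\|_1 .
\]
\end{lemma}

\begin{proof}
Let $\nu(u)=\|\partial_uf\|_1$ and $F=\sup_{h\in B_r}\nu(h^{-1}gh)\le2\|f\|_1$. The function $\nu$ is symmetric and subadditive. By Proposition \ref{p.balls}(b),
\begin{equation}\label{e.conj}
\nu(h^{-1}gh)\le N^jF\qquad\text{for }|h|\le2^jr .
\end{equation}
So it suffices to prove that $F\le4\|f\|_1/m$. Fix $u=h_0^{-1}gh_0$ with $h_0\in B_r$. By \eqref{e.conj},
\[
\nu(h^{-1}uh)\le C(1+|h|/r)^\alpha F\qquad\text{for all }h\in G.
\]

Fix a smooth even $\zeta$, supported in $[-4,4]$ and equal to $1$ on $[-2,2]$, and let $k=k_{\zeta,r}$. Then $f=k*f$. Also $k=p_{r^2}*k_{\zeta_1,r}$, where $\zeta_1(\lambda)=\zeta(\lambda)e^{\lambda^2/2}$. For $0\le n<m$ we have $|u^n|\le\theta r$, so Lemma \ref{l.kernel} gives $\|\partial_{u^n}k\|_{(r)}\le C\theta$. Writing $\delta_h$ for the point mass at $h$, we have
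\[
\partial_u\partial_{u^n}f=\partial_u\big((\partial_{u^n}k)*f\big)=\int_G\partial_{u^n}k(h)\ \big(\delta_h*\partial_{h^{-1}uh}f\big)\,dh .
\]
Hence $\|\partial_u\partial_{u^n}f\|_1\le C_1\theta F$, where $C_1=C_1(d)$. Gleason's identity
\[
m\,\partial_u=\partial_{u^m}-\sum_{n=0}^{m-1}\partial_u\partial_{u^n}
\]
now gives $\nu(u)\le2\|f\|_1/m+C_1\theta F$. Take the supremum over $h_0$, and choose $\theta\le1/(2C_1)$.
\end{proof}

The lower bound uses only \eqref{e.gauss} and the spectral theorem.

\begin{lemma}\label{l.lower}
For all $h\in G$ and $t>0$ we have $D_t(h)\ge c\exp(-Ct/|h|^2)$.
\end{lemma}

\begin{proof}
Let $h\ne e$ and put
\[
\rho(s)=\|\partial_hp_s\|_2^2=2\big(p_{2s}(e)-p_{2s}(h)\big).
\]
Since $\partial_hp_{s+s'}=P_{s'}\partial_hp_s$, the spectral theorem shows that $\rho$ is log-convex. By \eqref{e.gauss} there is $s_0=c_0(d)|h|^2$ such that $p_{2s}(h)\le\frac12p_{2s}(e)$ for $s\le2s_0$. For such $s$, doubling gives
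\[
\rho(s)\ge p_{2s}(e)\ge c\,p_s(e).
\]
In particular $\rho(2s_0)\ge c\,p_{2s_0}(e)\ge c_1\rho(s_0)$, with $c_1=c_1(d)\in(0,1)$. For $t\ge2s_0$, log-convexity and the monotonicity of $p_t(e)$ give
\[
\rho(t)\ge\rho(2s_0)\,c_1^{t/s_0}\ge c\,p_t(e)\,c_1^{t/s_0}.
\]
Thus $\rho(t)\ge c\,p_t(e)\exp(-Ct/|h|^2)$ for all $t>0$. On the other hand,
\[
\rho(t)\le\|\partial_hp_t\|_\infty\|\partial_hp_t\|_1\le2p_t(e)D_t(h).\qedhere
\]
\end{proof}

We can now state and prove the main theorem. Recall that $\Psi_t$ is defined in \eqref{e.Psi}. Note that $D_t(h^{-1}gh)$ is the optimal coupling rate from the points $h$ and $gh$.

\begin{theorem}\label{t.main}
For every $d$ there are constants $c,C>0$ with the following property. Let $G$ be a connected Lie group of dimension $d$ and of polynomial growth, with any left-invariant sub-Riemannian structure. Let $x,\widetilde x\in G$ and $g=x^{-1}\widetilde x$. There is a coupling of the Brownian motions started at $x$ and $\widetilde x$ such that $\PP(\tau>t)=D_t(g)$, and the following hold for all $t>0$.
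\begin{itemize}
\item[(i)] For every $g$,
\[
c\,\Psi_{Ct}(g)\le\PP(\tau>t)\le C|g|/\sqrt t .
\]
The lower bound holds for every coupling.
\item[(ii)] If $g$ lies in the nilradical of $G$, and in particular if $G$ is nilpotent, then
\[
c\,\Psi_{Ct}(g)\le\PP(\tau>t)\le C\,\Psi_{ct}(g).
\]
\item[(iii)] For every $g$,
\[
c\sup_{|h|\le\sqrt t}\Psi_{Ct}(h^{-1}gh)\le\sup_{|h|\le\sqrt t}D_t(h^{-1}gh)\le C\sup_{|h|\le\sqrt t}\Psi_{ct}(h^{-1}gh).
\]
\end{itemize}
\end{theorem}

\begin{proof}
We take a maximal coupling \cite{SS}, so that only $D_t$ has to be estimated. By \eqref{e.subadd} and Lemma \ref{l.lower},
\[
D_t(g)\ge\frac1nD_t(g^n)\ge\frac cn\exp(-Ct/|g^n|^2)\qquad\text{for all }n\ge1.
\]
Together with \eqref{e.Aldous}, this gives all the lower bounds. The upper bound in (i) follows from Lemma \ref{l.kernel}(a) if $|g|\le\sqrt t$, and is trivial otherwise.

For the other upper bounds, fix a smooth even $\xi$, supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. Let $r_j=2^{-j}\sqrt t$ and
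\[
\varphi_0(\lambda)=\xi(\lambda)e^{-\lambda^2/2},\qquad\varphi_j(\lambda)=\big(\xi(\lambda)-\xi(2\lambda)\big)e^{-4^j\lambda^2/2}\quad(j\ge1).
\]
Then $\sum_j\varphi_j(r_j\lambda)=e^{-t\lambda^2/2}$. For $j\ge1$ the function $\varphi_j$ vanishes on $[-\frac12,\frac12]$. By Lemma \ref{l.kernel}(b), the kernels $f_j=k_{\varphi_j,r_j}$ therefore satisfy
\[
\|f_j\|_1\le Ce^{-4^j/10},\qquad p_t=\sum_{j\ge0}f_j\quad\text{in }L^1(G).
\]
With $\theta$ from Lemma \ref{l.gleason}, define the escape times
\begin{equation}\label{e.mj}
m_j=\inf\{n\ge1:|g^n|_{r_j}>\theta r_j\}\in\mathbb N\cup\{\infty\}.
\end{equation}
Applying Lemma \ref{l.gleason} to each $f_j$, we obtain
\begin{equation}\label{e.sum}
\sup_{|h|\le\sqrt t}D_t(h^{-1}gh)\le C\sum_{j\ge0}\frac{N^je^{-4^j/10}}{m_j}\le C\sup_{j\ge0}\frac{e^{-4^j/20}}{m_j}.
\end{equation}

Suppose that $m_j<\infty$. Then $|(h^{-1}gh)^{m_j}|>\theta r_j$ for some $h\in B_{r_j}\subset B_{\sqrt t}$. Since $t/r_j^2=4^j$,
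\[
\frac{e^{-4^j/20}}{m_j}\le\Psi_{\theta^2t/20}(h^{-1}gh).
\]
With \eqref{e.sum} this proves (iii). If $g\in\NN$, then $g^{m_j}\in\NN$, and Lemma \ref{l.nil} gives $|g^{m_j}|>\kappa r_j$. Hence $e^{-4^j/20}/m_j\le\Psi_{\kappa^2t/20}(g)$, which proves (ii).
\end{proof}

In simply connected nilpotent groups, $\Psi_t$ can be computed by linear algebra. For a word $I=(i_1,\dots,i_k)$ of length $|I|=k\le d$, let $\XX_I=[\XX_{i_1},[\XX_{i_2},\dots,\XX_{i_k}]\dots]$. Define a norm on $\mathfrak g$ by
\[
\|v\|_t=\inf\Big\{\sum_I|a_I|\,t^{-|I|/2}\ :\ v=\sum_Ia_I\XX_I\Big\}.
\]

\begin{corollary}\label{c.nilpotent}
If $G$ is simply connected and nilpotent and $x^{-1}\widetilde x=e^v$, then the coupling of Theorem \ref{t.main} satisfies
\[
c\,(1\wedge\|v\|_t)\le\PP(\tau>t)\le C\,(1\wedge\|v\|_t)\qquad\text{for all }t>0 .
\]
\end{corollary}

\begin{proof}
In the free nilpotent group of step $d$ on $\dim\HH$ generators, dilation and compactness give a constant $A=A(d)$ such that
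\[
|e^w|\le r\ \Longrightarrow\ \|w\|_{r^2}\le A,\qquad\qquad\|w\|_{r^2}\le1/A\ \Longrightarrow\ |e^w|<r .
\]
The natural homomorphism onto $G$ maps balls onto balls, and $\exp$ is bijective in both groups. So both implications hold in $G$.

Let $v\ne0$ and $r=|e^{nv}|$. Then $1/A\le n\|v\|_{r^2}\le n\|v\|_t\max\{1,\sqrt t/r\}^d$, that is,
\begin{equation}\label{e.power}
\frac1n\Big(1\wedge\frac{|e^{nv}|}{\sqrt t}\Big)^d\le A\|v\|_t .
\end{equation}
It follows that $\Psi_{ct}(e^v)\le C\|v\|_t$. For $n=\lfloor A/\|v\|_t\rfloor+1$ we have $|e^{nv}|>\sqrt t$. Therefore $\Psi_{Ct}(e^v)\ge e^{-C}/n\ge c\,(1\wedge\|v\|_t)$.
\end{proof}

In a Carnot group, $\|v\|_t=\sum_k\|v_k\|_1t^{-k/2}$, where $v_k$ is the component of $v$ in the $k$th layer. In $\mathbb H^3$, with the coordinates of \cite{BGM}, this is comparable to the right side of \eqref{e.BGM}.

The splitting in \eqref{e.BGM} into a horizontal term and an area term persists in solvable groups.

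\begin{corollary}\label{c.solvable}
Let $G$ be simply connected, solvable and of polynomial growth. Write $x^{-1}\widetilde x=e^vz$, where $z\in[G,G]$ and $v\in\HH$ has the least possible length $|v|$. Then the coupling of Theorem \ref{t.main} satisfies, for all $t>0$,
\[
c\Big(\Big(1\wedge\frac{|v|}{\sqrt t}\Big)+\Psi_{Ct}(z)\Big)\le\PP(\tau>t)\le C\Big(\Big(1\wedge\frac{|v|}{\sqrt t}\Big)+\Psi_{ct}(z)\Big).
\]
\end{corollary}

\begin{proof}
Put $\beta=1\wedge(|v|/\sqrt t)$ and $g=e^vz$. In the vector space $G/[G,G]$, the two processes project to Euclidean Brownian motions started at distance $|v|$. So $D_t(g)\ge c\beta$. By \eqref{e.subadd} and Theorem \ref{t.main}(i), $|D_t(g)-D_t(z)|\le D_t(e^v)\le C\beta$. Hence $D_t(g)$ is comparable to $\beta+D_t(z)$. Since $[G,G]\subset\NN$, Theorem \ref{t.main}(ii) applies to $z$.
\end{proof}

We close this section by showing that the restrictions in Theorem \ref{t.main} are needed.

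\begin{rem}\label{r.SE2}
Part (ii) does not extend to all $g$. Let $G=\mathbb C\rtimes U(1)$ be the group of rigid motions of the plane. The product metric on $\mathbb C\times U(1)$ is left-invariant, and the two components of Brownian motion are independent. Let $g=(0,-1)$ and $h=(w,1)$ with $w\ne0$, so that $h^{-1}gh=(-2w,-1)$. As $t\to\infty$, the rate $D_t(g)$ decays exponentially, while $D_t(h^{-1}gh)$ is of order $t^{-1/2}$. Both elements have order two, so $\Psi_t$ decays exponentially for both.

No other formula which is stable under bi-Lipschitz changes of the metric can replace $\Psi_t$ here. Indeed, pull the metric back by conjugation with $h$. For small $w$ we obtain a left-invariant metric arbitrarily close to the original one, for which the same element $g$ has rate of order $t^{-1/2}$.
\end{rem}

\begin{prop}\label{p.converse}
Let $G$ be a connected Lie group which is not of polynomial growth, with any left-invariant sub-Riemannian structure. Then the upper bound in Theorem \ref{t.main}\textup{(i)} or in \textup{(ii)} fails, whatever the constants.
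\end{prop}

\begin{proof}
In this proof constants may depend on the structure. Suppose that $D_t(g)\to0$ for all $g$. Then the laws of $\mathbf X_t$ are asymptotically invariant, so $G$ is amenable. Let $\mathfrak r$ and $\mathfrak n$ be the radical and the nilradical of $\mathfrak g$. Then $\mathfrak g/\mathfrak n$ is the sum of its center $\mathfrak r/\mathfrak n$ and a compact semisimple algebra.

Some $\ad_u$ has an eigenvalue off the imaginary axis. Its eigenvalues on $\mathfrak g/\mathfrak n$ are imaginary, and those on $\mathfrak n$ are sums of eigenvalues on $\mathfrak n/[\mathfrak n,\mathfrak n]$. So we may choose $u\in\mathfrak r$ and an irreducible quotient $W=\mathfrak n/\mathfrak n'$ of $\mathfrak n/[\mathfrak n,\mathfrak n]$ on which the eigenvalues of $\ad_u$ have positive real part. By Schur's lemma and averaging, $G$ acts on $W$ by similarities of ratio $e^{\ell(h)}$, where $\ell:G\to\R$ is a nonzero homomorphism.

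Choose $v\in\mathfrak n\setminus\mathfrak n'$ in the expanding subspace of $\ad_u$, and let $g=e^v\in\NN$. The identity $g^n=e^{su}\exp(ne^{-s\ad_u}v)e^{-su}$ gives $|g^n|\le C\log(n+1)$. Hence $\Psi_t(g)\le C\exp(-ct^{1/3})$.

Let $Y_t$ be the image of $\Ad_{\mathbf X_t}u-u$ in $W$. Its It\^o coefficients are bounded until the time $T$ at which the one-dimensional Brownian motion $\ell(\mathbf X_t)$ hits $1$. For large $t$ we have $\PP(T>t)\ge ct^{-1/2}$, and $\PP(|Y_{t\wedge T}|>C_1t)\le C/t$ by Chebyshev's inequality. So $Y_t$ lies in the ball $U$ of radius $C_1t$ with probability at least $ct^{-1/2}$.

Replacing $\mathbf X_t$ by $g\mathbf X_t$ translates $Y_t$ by the nonzero vector $[v,u]\in W$. By comparing $C\sqrt t$ disjoint translates of $U$, we find $n\le Ct^{3/2}$ such that $U+n[v,u]$ has at most half the probability of $U$. Thus $nD_t(g)\ge D_t(g^n)\ge ct^{-1/2}$, and $D_t(g)\ge ct^{-2}$ for large $t$. This contradicts the upper bound in (ii).
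\end{proof}

\section{Gradient estimates}\label{s.grad}

In \cite{BGM} the coupling is used to estimate horizontal derivatives. Theorem \ref{t.main} determines the size of the derivative of the heat semigroup in every direction of the nilradical. For $v\in\mathfrak g$, viewed as a left-invariant vector field, put
\[
\Theta_t(v)=\sup_{s>0}\ \frac1s\exp\left(-\frac t{|e^{sv}|^2}\right).
\]

\begin{corollary}
If $v$ lies in the Lie algebra of $\NN$, then for all $t>0$
\[
c\,\Theta_{Ct}(v)\le\sup_{\|u\|_\infty\le1}\|vP_tu\|_\infty\le C\,\Theta_{ct}(v).
\]
\end{corollary}

\begin{proof}
The norm $\|vP_tu\|_\infty$ is the Lipschitz constant of $P_tu$ along the flow of $v$. So the middle term equals $\sup_{s>0}2D_t(e^{sv})/s$. Also $\sup_{s>0}\Psi_t(e^{sv})/s=\Theta_t(v)$. Now apply Theorem \ref{t.main}(ii).
\end{proof}

There is a local counterpart for harmonic functions.

\begin{theorem}\label{t.harmonic}
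Suppose that $\Delta_\HH u=0$ in the open ball of radius $4r$ about $x$, and let $k\ge1$. For every $g\in\NN$ with $|g|\le r$,
\[
|u(xg)-u(x)|\le C(d,k)\ \sup_{n\ge1}\frac1n\Big(1\wedge\frac{|g^n|}{r}\Big)^k\ \operatorname{osc}_{xB_{2r}}u .
\]
If $G$ is simply connected and nilpotent, then $|\XX_Iu(x)|\le Cr^{-|I|}\operatorname{osc}_{xB_{2r}}u$ for every word $I$.
\end{theorem}

\begin{proof}
Fix a real even Schwartz function $\varphi$ with $\varphi(0)=1$ and with $\widehat\varphi$ supported in $[-1,1]$, and let $K=k_{\varphi,r}$. Decompose $\varphi$ as in the proof of Theorem \ref{t.main}, with $r_j=2^{-j}r$. This gives $K=\sum_jf_j$ with $\|f_j\|_1\le C(d,k)2^{-(k+1)j}$. By finite propagation speed, $K$ is supported in $B_r$.

We claim that $u=u*K$ on $xB_r$. Write $1-\varphi(\lambda)=\lambda^2\varphi_*(\lambda)$. By the Paley--Wiener theorem, $\widehat{\varphi_*}$ is supported in $[-1,1]$. Let $\eta$ be a smooth cutoff, equal to $1$ on $xB_{3r}$ and supported in the open ball of radius $4r$. Then
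\[
\eta u-(\eta u)*K=-r^2\varphi_*(r\DD)\Delta_\HH(\eta u).
\]
The right side vanishes at distance less than $2r$ from $x$, which proves the claim.

Since $K$ is symmetric, $u(xg)-u(x)=\int u(xh)\,\partial_gK(h)\,dh$. The function $\partial_gK$ has integral zero and is supported in $B_{2r}$. So it remains to bound $\|\partial_gK\|_1$. With $m_j$ as in \eqref{e.mj}, Lemma \ref{l.gleason} gives
\[
\|\partial_gK\|_1\le C(d,k)\sup_{j\ge0}\frac{2^{-kj}}{m_j}.
\]
If $m_j<\infty$, then Lemma \ref{l.nil} gives $\kappa2^{-j}\le1\wedge(|g^{m_j}|/r)$. This proves the first assertion.

For the second, take $k=d$ and $g=e^{s\XX_I}$. Apply \eqref{e.power} with $t=r^2$, note that $\|\XX_I\|_{r^2}\le r^{-|I|}$, and let $s\to0$.
\end{proof}

\section{Concluding remarks}

The two exponents in \eqref{e.BGM} record how quickly the powers of a horizontal and of a vertical element leave a ball. Theorem \ref{t.main} shows that the same mechanism governs coupling in all Lie groups of polynomial growth.

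Two features of the earlier work are not retained. First, we estimate a maximal coupling, whereas the couplings in \cite{BGM,Be1,Be2,LN} are explicit transformations of paths. We do not know an equally explicit construction which attains the rate $\Psi_t$ in general. Second, the constants in Proposition \ref{p.balls} and Lemma \ref{l.nil} come from compactness arguments, so we obtain no numerical values for $c(d)$ and $C(d)$.

\end{document}
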